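\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Critical Curve and Optimal Blow-up Exponents for Systems of Nonlinear Fractional Parabolic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete Taliaferro's classification of the nonnegative solutions of
\[
0\le(\partial_t-\Delta)^\alpha u\le v^\lambda,\qquad
0\le(\partial_t-\Delta)^\beta v\le u^\sigma\qquad\text{in }\R^n\times\R
\]
which vanish for $t<0$ and for which $(\partial_t-\Delta)^\alpha u\in L^p$ and $(\partial_t-\Delta)^\beta v\in L^q$ on bounded time intervals. One curve of exponents had been left open. We decide every point of it, and find a second threshold at its endpoint: when $p=1<q$, nontrivial solutions exist there if and only if $\sigma(\lambda-q)<1$. The criterion on the curve is also sharp for the system of equations, locally in time. Throughout the blow-up range we determine exactly which Lebesgue exponents all solutions possess, and we construct one solution which fails all larger exponents on every open subset of $\{t>0\}$. The results on inequalities are proved for cyclic systems of any length.
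\end{abstract}

\section{Introduction}\label{sec1}
The subject of this paper is the system
\begin{equation}\label{sys}
\begin{rcases}
0\le(\partial_t-\Delta)^\alpha u\le v^\lambda\\
0\le(\partial_t-\Delta)^\beta v\le u^\sigma
\end{rcases}\quad\text{in }\R^n\times\R,\ n\ge1,
\end{equation}
with positive parameters $\lambda,\sigma,\alpha,\beta$, under the initial conditions
\begin{equation}\label{ic}
u=v=0\quad\text{in }\R^n\times(-\infty,0).
\end{equation}
Taliaferro \cite{T2} described its nonnegative solutions for all $(\lambda,\sigma)$ outside one critical curve. Our aim is to remove this exception and to make the blow-up statements of \cite{T2} optimal.

We use the fractional heat operator of \cite{T1}. Throughout,
\[
d=\frac{n+2}{2},\qquad S_T=\R^n\times(0,T),\qquad
X^p=\bigcap_{T\in\R}L^p(\R^n\times(-\infty,T)).
\]
Let $J_\alpha f=\Phi_\alpha*f$, the convolution being taken in $\R^n\times\R$, where
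\[
\Phi_\alpha(x,t)=\frac{t^{\alpha-d}}{\Gamma(\alpha)(4\pi)^{n/2}}\,e^{-|x|^2/(4t)}\chi_{(0,\infty)}(t).
\]
Call $(p,\alpha)$ \emph{admissible} if $1<p<\infty$ and $0<\alpha<d/p$, or if $p=1$ and $0<\alpha\le d$. For such pairs, $J_\alpha$ is well defined and injective on $X^p$, and $J_\alpha f$ vanishes for $t<0$ exactly when $f$ does \cite[Theorems 2.2 and 2.3]{T1}. The operator $(\partial_t-\Delta)^\alpha$ is the inverse of $J_\alpha$, with domain $Y^p_\alpha=J_\alpha(X^p)$.

Off the critical curve, the solutions $u\in Y^p_\alpha$, $v\in Y^q_\beta$ of \eqref{sys}, \eqref{ic} were shown in \cite{T2} to behave in one of three ways:
\begin{enumerate}
\item[(i)] they all vanish;
\item[(ii)] they obey sharp nonzero pointwise bounds;
\item[(iii)] they obey no pointwise bound, either as $t\to0^+$ or as $t\to\infty$.
\end{enumerate}
Theorems \ref{t21} and \ref{t22} extend this trichotomy to all parameters. Both (i) and (iii) occur on the critical curve, and at its endpoint the choice between them can depend on an inequality which is invisible to scaling. Theorem \ref{t22} also gives the exact integrability of solutions in case (iii). Theorem \ref{t23} treats the corresponding equations. The results on inequalities are extended to any number of unknowns in Section \ref{sec3}.

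Scalar inequalities for $(\partial_t-\Delta)^\alpha$ are studied in \cite{T1,T3}; for recent work on the scalar equation see \cite{GOX,SWWY}. For the system of equations with $\alpha=\beta=1$, Escobedo and Herrero found the Fujita curve \cite{EH1} and proved uniqueness of bounded solutions when $\lambda\sigma\ge1$ \cite{EH2}, and Fujishima and Ishige \cite{FI} found the optimal singularities of initial data. Nontrivial solutions of $u_t-\Delta u=u^\lambda$ with zero initial trace are due to Haraux and Weissler \cite{HW} for $\lambda$ between the Fujita and Sobolev exponents, and to Torebek \cite{To} at the Fujita exponent. The last result is the closest precedent for Theorem \ref{t23}.

\section{Statement of Results}\label{sec2}
In this section $(p,\alpha)$ and $(q,\beta)$ are admissible, and a \emph{solution} is a pair $u\in Y^p_\alpha$, $v\in Y^q_\beta$ satisfying \eqref{sys}, \eqref{ic}. Relations between functions are understood almost everywhere.

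By \cite[Theorems 2.1--2.4 and 2.7]{T2}, alternative (ii) holds when $\lambda\sigma<1$ and alternative (i) holds when $\lambda\sigma=1$. We therefore assume $\lambda\sigma>1$ and introduce the scale invariant exponents
\[
p_*=\frac{d(\lambda\sigma-1)}{\lambda(\beta+\alpha\sigma)},\qquad
q_*=\frac{d(\lambda\sigma-1)}{\sigma(\alpha+\beta\lambda)}.
\]
They are characterized by
\begin{equation}\label{pq}
\frac1{p_*}=\lambda\Big(\frac1{q_*}-\frac\beta d\Big),\qquad
\frac1{q_*}=\sigma\Big(\frac1{p_*}-\frac\alpha d\Big).
\end{equation}
Our main theorem decides when (i) holds.

\begin{thm}\label{t21}
Suppose $\lambda\sigma>1$. A nontrivial solution exists if and only if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $p<p_*$ and $q<q_*$;
\item[(b)] $p=p_*=1$ and $q<q_*$, or else $q=q_*=1$ and $p<p_*$;
\item[(c)] $p=p_*=q=q_*=1$;
\item[(d)] $p=p_*=1<q=q_*$ and $\sigma(\lambda-q)<1$, or else $q=q_*=1<p=p_*$ and $\lambda(\sigma-p)<1$.
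\end{enumerate}
\end{thm}

In \cite{T2} the two unknowns are ordered so that the case left open is the curve
\[
E=\{(\lambda,\sigma):p=p_*,\ q\le q_*\}.
\]
Its endpoint, where $q=q_*$, is
\[
(\lambda_0,\sigma_0)=\Big(\frac{dq}{(d-q\beta)p},\frac{dp}{(d-p\alpha)q}\Big).
\]
By Theorem \ref{t21}, at all other points of $E$ nontrivial solutions exist exactly when $p=1$. At the endpoint they exist if $p=q=1$ and do not exist if $p,q>1$. If $p=1<q$, they exist there if and only if
\[
q<\frac{d(d-\alpha)}{\beta(2d-\alpha)},
\]
and the case $q=1<p$ is symmetric. For example, let $n=4$, $\alpha=\beta=p=1$ and $1\le q<3$. Then there are nontrivial solutions at the endpoint precisely when $q<6/5$.

Suppose now that one of (a)--(d) holds. Define $\bar p\in[p,p_*]$ and $\bar q\in[q,q_*]$ by
\[
\frac1{\bar p}=\min\Big\{\frac1p,\ \lambda\Big(\frac1q-\frac\beta d\Big)\Big\},\qquad
\frac1{\bar q}=\min\Big\{\frac1q,\ \sigma\Big(\frac1p-\frac\alpha d\Big)\Big\},
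\]
and let
\[
I_1=\begin{cases}[p,\bar p)&\text{if }q=1\text{ and }\bar p>p,\\ [p,\bar p]&\text{otherwise,}\end{cases}
\qquad
I_2=\begin{cases}[q,\bar q)&\text{if }p=1\text{ and }\bar q>q,\\ [q,\bar q]&\text{otherwise.}\end{cases}
\]
The next theorem shows that (iii) holds in a strong form, and that these intervals describe the integrability of solutions exactly.

\begin{thm}\label{t22}
Suppose $\lambda\sigma>1$ and one of (a)--(d) holds. Then every solution satisfies
\[
(\partial_t-\Delta)^\alpha u\in X^r\quad\text{for }r\in I_1,\qquad
(\partial_t-\Delta)^\beta v\in X^s\quad\text{for }s\in I_2.
\]
On the other hand, there is a single solution such that
\[
\|v^\lambda\|_{L^r(U)}=\|(\partial_t-\Delta)^\alpha u\|_{L^r(U)}=\infty,\qquad
\|u^\sigma\|_{L^s(U)}=\|(\partial_t-\Delta)^\beta v\|_{L^s(U)}=\infty
\]
for all $r\in[p,\infty]\setminus I_1$, all $s\in[q,\infty]\setminus I_2$, and all nonempty open sets $U\subset\R^n\times(0,\infty)$.
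\end{thm}

This improves \cite{T2} also in case (a). There, blow-up is obtained along a sequence of cylinders, for given $r>\bar p$, $s>\bar q$ as $t\to0^+$, but only for $r\ge p_*>\bar p$, $s\ge q_*>\bar q$ as $t\to\infty$ \cite[Theorems 2.5 and 2.6]{T2}. The exponent $\bar q$ was shown to be optimal only when $\bar q=q$.

In the critical cases the freedom allowed by the inequalities is not needed to produce a nontrivial solution.

\begin{thm}\label{t23}
Suppose $\lambda\sigma>1$ and one of (b)--(d) holds. Then there is a solution such that $u,v>0$ in $S_1$ and
\begin{equation}\label{eqs}
(\partial_t-\Delta)^\alpha u=v^\lambda,\qquad(\partial_t-\Delta)^\beta v=u^\sigma\qquad\text{in }\R^n\times(-\infty,1).
\end{equation}
\end{thm}

A nonnegative solution of \eqref{eqs}, \eqref{ic} yields a solution of \eqref{sys}, \eqref{ic} when its right sides are cut off at $t=1$. Hence, outside case (a), Theorem \ref{t21} is also the exact criterion for \eqref{eqs}. We make no claim about the equations in case (a).

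\section{$J_\alpha$ version of results}\label{sec3}
Put $f=(\partial_t-\Delta)^\alpha u$ and $g=(\partial_t-\Delta)^\beta v$. As in \cite{T2}, the problem of Section \ref{sec2} is equivalent to finding $f\in X^p$ and $g\in X^q$ which vanish for $t<0$ and satisfy $0\le f\le(J_\beta g)^\lambda$ and $0\le g\le(J_\alpha f)^\sigma$.

We treat a cyclic version of this problem. Fix $m\ge2$ and $m$-periodic sequences $\alpha_i,\lambda_i\in(0,\infty)$ and $p_i\in[1,\infty)$, indexed by $i\in\mathbb Z$. No admissibility is assumed. From now on a \emph{solution} is an $m$-periodic sequence of functions $f_i$ such that
\begin{equation}\label{cyc}
f_i\in X^{p_i},\qquad f_i=0\ \text{ for }t<0,\qquad
0\le f_i\le(J_{\alpha_{i-1}}f_{i-1})^{\lambda_i}\ \text{ in }\R^n\times\R.
\end{equation}
For $j\le i$ let $\Lambda(j,i)=\lambda_{j+1}\cdots\lambda_i$, with $\Lambda(i,i)=1$. We always assume
\[
\kappa:=\lambda_1\cdots\lambda_m>1.
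\]
Define the critical exponents $r_i$ by the convergent series $1/r_i=\sum_{k\ge i}\alpha_k/(d\Lambda(i,k))$. They are $m$-periodic and satisfy
\begin{equation}\label{ri}
\frac1{\lambda_ir_i}=\frac1{r_{i-1}}-\frac{\alpha_{i-1}}d>0.
\end{equation}

Suppose that $p_i\le r_i$ for all $i$ and that $Z:=\{i:r_i=1\}$ is nonempty. For $j\in Z$ let
\[
j'=\min\{i>j:p_i=r_i\},\qquad j^+=\min\{i>j:i\in Z\},
\]
so that $j<j'\le j^+\le j+m$, and set
\begin{equation}\label{theta}
\theta_j=\Lambda(j,j^+)-r_{j'}\Lambda(j,j'),\qquad
\Theta=\prod_{j\in Z,\ 1\le j\le m}\theta_j.
\end{equation}
By \eqref{ri}, $r_i\Lambda(j,i)$ is strictly increasing in $i$. Hence $0\le\theta_j<\Lambda(j,j^+)$, and $\theta_j=0$ exactly when $j'=j^+$.

\begin{thm}\label{t31}
Problem \eqref{cyc} has a nontrivial solution if and only if either
\begin{enumerate}
\item[(A)] $p_i<r_i$ for all $i$, or
\item[(B)] $p_i\le r_i$ for all $i$, $Z\ne\emptyset$, and $\Theta<1$.
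\end{enumerate}
\end{thm}

When (A) or (B) holds, define $\bar p_i\in[p_i,r_i]$ by
\[
\frac1{\bar p_i}=\frac1{r_i}+\min_{j\le i}\Lambda(j,i)\Big(\frac1{p_j}-\frac1{r_j}\Big).
\]
The minimum is attained because $\kappa>1$, and any minimizing index $j$ has $\bar p_j=p_j$. By \eqref{ri},
\begin{equation}\label{pbar}
\frac1{\bar p_i}=\min\Big\{\frac1{p_i},\ \lambda_i\Big(\frac1{\bar p_{i-1}}-\frac{\alpha_{i-1}}d\Big)\Big\}.
\end{equation}
Let $j(i)$ be the largest $j\le i$ with $\bar p_j=p_j$. Set $I_i=[p_i,\bar p_i)$ if $j(i)<i$ and $p_{j(i)}=1$, and $I_i=[p_i,\bar p_i]$ otherwise.

\begin{thm}\label{t32}
Suppose (A) or (B) holds. Then every solution of \eqref{cyc} satisfies $f_i\in X^r$ for all $i$ and all $r\in I_i$. Moreover, there is a solution with $f_i\in L^{p_i}(\R^n\times\R)$ such that $f_i\notin L^r(U)$ for every $i$, every $r\in[p_i,\infty]\setminus I_i$, and every nonempty open $U\subset\R^n\times(0,\infty)$.
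\end{thm}

To recover Section \ref{sec2}, take $m=2$ and
\[
(f_1,\alpha_1,\lambda_1,p_1)=(f,\alpha,\lambda,p),\qquad
(f_2,\alpha_2,\lambda_2,p_2)=(g,\beta,\sigma,q).
\]
Then $r_1=p_*$, $r_2=q_*$, and (A) is (a). Let $p=p_*=1$. If $q<q_*$ or $q=q_*=1$, then $\Theta=0$. If $q=q_*>1$, then $\Theta=\lambda\sigma-q\sigma$. The case $q=q_*=1$ is symmetric. Thus (B) is the union of (b)--(d), and Theorems \ref{t31} and \ref{t32} contain Theorems \ref{t21} and \ref{t22}.

Our last theorem concerns two unknowns. We write
\[
\ell(t)=\log(e/t),\qquad G_c(x,t)=e^{-c|x|^2/t},\qquad\Omega=\{(x,t):|x|^2<t\}.
\]

\begin{thm}\label{t33}
Suppose $\lambda\sigma>1$ and $p_*=1\le q_*$. Let
\[
(\gamma_1,\gamma_2)=\frac1{\lambda\sigma-1}\times
\begin{cases}(\lambda\sigma,\ \sigma)&\text{if }q_*>1,\\ (\lambda\sigma+\lambda,\ \lambda\sigma+\sigma)&\text{if }q_*=1.\end{cases}
\]
Then there are functions $f,g$ vanishing outside $S_1$ and constants $c,C>0$ such that, in $S_1$, we have $f=(J_\beta g)^\lambda$, $g=(J_\alpha f)^\sigma$, and
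\[
C^{-1}\chi_\Omega\le t^{d}\ell^{\gamma_1}f\le CG_c,\qquad
C^{-1}\chi_\Omega\le t^{d/q_*}\ell^{\gamma_2}g\le CG_c.
\]
\end{thm}

Here $f\in L^1$ since $\gamma_1>1$. Also $g\in L^q$ if $q<q_*$, or if $q=q_*$ and $q\gamma_2>1$. The last inequality always holds when $q=q_*=1$, and it reads $\sigma(\lambda-q)<1$ when $q=q_*>1$. Hence Theorem \ref{t33} implies Theorem \ref{t23}, after exchanging the unknowns if necessary.

\section{Preliminaries}\label{sec4}
Unless stated otherwise, $C$ denotes positive constants which depend only on $n$ and the exponents. We write $\|h\|_{r,\infty}=\sup_{a>0}a\,|\{|h|>a\}|^{1/r}$.

\begin{rem}\label{r41}
Solutions of \eqref{cyc} remain solutions when multiplied by $\chi_{\{t<T\}}$, and when translated in space or forward in time. The componentwise supremum of countably many solutions is a solution, provided it lies in the spaces $X^{p_i}$.

If the $f_i$ satisfy \eqref{cyc} with a factor $K>0$ on the right of the last inequality, then the functions $c_if_i$ form a solution, where the $m$-periodic constants $c_i>0$ solve $Kc_i=c_{i-1}^{\lambda_i}$. This is a linear system for the $\log c_i$, and it is solvable because $\kappa\ne1$.
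\end{rem}

\begin{rem}\label{r42}
If one component of a solution vanishes in $S_T$, then all do. Hence a nontrivial solution can be translated backward in time so that
\begin{equation}\label{start}
\|f_i\|_{L^{p_i}(S_T)}>0\quad\text{for all }i\text{ and all }T>0.
\end{equation}
\end{rem}

The first lemma is a short form of the bootstrap argument in \cite[Section 4]{T2}.

\begin{lem}\label{l41}
If \eqref{cyc} has a nontrivial solution, then $p_i\le r_i$ for all $i$.
\end{lem}

\begin{proof}
Assume \eqref{start}. No $f_i$ belongs to $X^\infty$. Indeed, $m$ applications of the second part of Lemma \ref{lA1} would otherwise give
\[
0<\|f_i\|_{L^\infty(S_T)}\le CT^\gamma\|f_i\|^\kappa_{L^\infty(S_T)}
\]
for some $\gamma>0$, which is impossible for small $T$.

Let $y_i=\inf\{y\in(0,1/p_i]:f_i\in X^{1/y}\}$. Lemma \ref{lA1} gives
\[
y_{i+1}\le\lambda_{i+1}\max\{y_i-\alpha_i/d,\,0\}.
\]
If $y_i\le\alpha_i/d$ for some $i$, then $y_{i+1}=0$, and Lemma \ref{lA1} gives $f_{i+2}\in X^\infty$, which we have excluded. Therefore, by \eqref{ri},
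\[
y_{i+1}-1/r_{i+1}\le\lambda_{i+1}(y_i-1/r_i)\quad\text{for all }i.
\]
Going once round the cycle yields $y_i-1/r_i\le\kappa(y_i-1/r_i)$. Thus $1/r_i\le y_i\le1/p_i$.
\end{proof}

The next estimate is the source of the second threshold.

\begin{lem}\label{l42}
Suppose $p_i\le r_i$ for all $i$, and let $j\in Z$. Then every solution satisfies
\[
\|f_{j^+}\|_{L^1(S_T)}\le C\,\|f_{j'}\|_{L^{p_{j'}}(S_T)}^{p_{j'}}\,\|f_j\|_{L^1(S_T)}^{\theta_j}\quad\text{for all }T>0.
\]
\end{lem}

\begin{proof}
Replace each $f_i$ by $f_i\chi_{S_T}$ and put $M=\|f_j\|_1$. We have $r_j=1$ and $r_i>1$ for $j<i<j^+$. So \eqref{ri} and the weak type estimate \eqref{weak} give, by induction,
\[
\|f_i\|_{r_i,\infty}\le CM^{\Lambda(j,i)}\quad\text{for }j<i<j^+.
\]
Let $j'\le i<j^+$ and $s=\lambda_{i+1}r_{i+1}$. By \eqref{strong},
\[
\|f_{i+1}\|_{r_{i+1}}^{r_{i+1}}\le\|J_{\alpha_i}f_i\|_s^s
\le C\|f_i\|_{r_i}^{r_i}\|f_i\|_{r_i,\infty}^{s-r_i}
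\le C\|f_i\|_{r_i}^{r_i}M^{r_{i+1}\Lambda(j,i+1)-r_i\Lambda(j,i)}.
\]
When these inequalities are combined, the exponents of $M$ add up to $\theta_j$. Since $r_{j'}=p_{j'}$ and $r_{j^+}=1$, the lemma follows.
\end{proof}

Our examples for \eqref{cyc} are built on the disjoint cylinders
\[
Q_k=\{(x,t):|x|<2^{-k},\ 4^{-k}<t<2\cdot4^{-k}\},\qquad|Q_k|=4^{-kd}|Q_0|.
\]
For $r\ge1$ and a nonempty set $W\subset\mathbb Z$ which is bounded below, put
\[
\Psi(r,W)=\sum_{k\in W}|Q_k|^{-1/r}\chi_{Q_k}.
\]
Then
\begin{equation}\label{norms}
\|\Psi(r,W)\|_r^r=\#W,\qquad
\|\Psi(r,W)\|_p\le C|Q_{\min W}|^{\frac1p-\frac1r}\quad\text{for }1\le p<r.
\end{equation}

\begin{lem}\label{l43}
Suppose $r,s\in[1,\infty)$ and $1/s=\lambda(1/r-\alpha/d)$. Then, with $C$ independent of $W$ and $h$:
\begin{enumerate}
\item[(i)] $\Psi(s,W-1)\le C(J_\alpha\Psi(r,W))^\lambda$, where $W-1=\{k-1:k\in W\}$;
\item[(ii)] if $r=1$, $W$ is finite, and $h\ge0$ is integrable and vanishes outside $\bigcup_{l>\max W}Q_l$, then $\|h\|_1^\lambda\Psi(s,W)\le C(J_\alpha h)^\lambda$.
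\end{enumerate}
\end{lem}

\begin{proof}
If $(x,t)\in Q_k$ and $(y,\tau)\in Q_l$ with $l>k$, then $4^{-k}/2<t-\tau<2\cdot4^{-k}$ and $|x-y|<2^{1-k}$. Hence every $h\ge0$ satisfies
\[
J_\alpha h\ge C^{-1}|Q_k|^{\alpha/d-1}\sum_{l>k}\iint_{Q_l}h\quad\text{in }Q_k.
\]
This gives (ii). For (i), keep only the term $l=k+1$.
\end{proof}

The remaining two lemmas are used for Theorem \ref{t33}. The first says that a source whose mass grows slowly acts like a point source.

\begin{lem}\label{l44}
Let $\alpha>0$ and $0<c\le1/8$. There are $\varepsilon_0,C_0>0$, depending only on $n,\alpha,c$, with the following property. Suppose $h\ge0$ is integrable and vanishes outside $S_1$, let $M(t)=\iint_{S_t}h$, and assume $h\le\varepsilon_0M(t)t^{-d}G_c$ in $S_1$. Then $M(t/4)\ge M(t)/2$ for $0<t<1$, and
\[
C_0^{-1}M(t)t^{\alpha-d}\chi_\Omega\le J_\alpha h\le C_0M(t)t^{\alpha-d}G_c\quad\text{in }S_1.
\]
\end{lem}

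\begin{proof}
Here $C$ may depend on $c$. Since $\int\tau^{-d}G_c(y,\tau)\,dy=C/\tau$ and $M$ is nondecreasing, $M(t)-M(t/4)\le C\varepsilon_0M(t)$. For $\tau<t/4$ we have
\[
e^{2c|y|^2/t}-1\le\frac{2c|y|^2}{t}\,e^{c|y|^2/(2\tau)},
\]
and therefore
\begin{equation}\label{moment}
\iint_{S_{t/4}}\big(e^{2c|y|^2/t}-1\big)h(y,\tau)\,dy\,d\tau\le C\varepsilon_0M(t).
\end{equation}
For small $\varepsilon_0$ these two estimates show that $h$ has mass at least $M(t)/2$ in $\{|y|^2<t,\ \tau<t/4\}$. On this set $\Phi_\alpha(x-y,t-\tau)\ge C^{-1}t^{\alpha-d}$ when $|x|^2<t$. Both lower bounds follow.

For $\tau<t/4$, the inequalities $2c\le1/4$ and $2|x-y|^2\ge|x|^2-2|y|^2$ give
\[
\Phi_\alpha(x-y,t-\tau)\le Ct^{\alpha-d}G_c(x,t)e^{2c|y|^2/t}.
\]
By \eqref{moment}, the times $\tau<t/4$ contribute at most $CM(t)t^{\alpha-d}G_c$ to $J_\alpha h$. The times $t/4<\tau<t$ obey the same bound, by the hypothesis on $h$ and \eqref{gauss}.
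\end{proof}

\begin{lem}\label{l45}
Let $\lambda,\sigma>1$, $b\ge1$, $\delta>0$, and let $a_1,a_2$ be measurable functions on $(0,1)$ with $b^{-1}\le ta_i(t)\le b$. There is a unique pair of nonnegative functions $M,N\in C[0,1]$, locally Lipschitz on $(0,1]$, such that
\[
M'=a_1N^\lambda,\qquad N'=a_2M^\sigma,\qquad M(0)=N(0)=0,\qquad M(1)=\delta.
\]
It satisfies
\begin{equation}\label{MN}
N^{\lambda+1}\asymp M^{\sigma+1},\qquad M\asymp\ell^{-(\lambda+1)/(\lambda\sigma-1)}.
\end{equation}
The implied constants depend only on $\lambda,\sigma,b$ in the first relation, and also on $\delta$ in the second. If the functions $ta_1,ta_2$ converge weak-$*$ in $L^\infty(0,1)$, with $b$ and $\delta$ fixed, then $M,N$ converge pointwise to the solution for the limit coefficients.
\end{lem}

\begin{proof}
For two solutions, $w=(M-\tilde M)(N-\tilde N)$ vanishes at $0$ and $1$, and
\[
w'=a_1(N^\lambda-\tilde N^\lambda)(N-\tilde N)+a_2(M^\sigma-\tilde M^\sigma)(M-\tilde M).
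\]
Both terms are nonnegative, so both vanish. This proves uniqueness.

The differential equations imply
\begin{equation}\label{cmp}
b^{-2}M^\sigma M'\le N^\lambda N'\le b^2M^\sigma M',
\end{equation}
which gives the first relation in \eqref{MN}. Hence $tM'\asymp M^{1+(\lambda\sigma-1)/(\lambda+1)}$. Integrating backward from $t=1$ gives the second relation.

For existence, let $0<\eta<1$ and $0\le s\le\delta$, and solve
\[
M'=a_1N^\lambda,\qquad N'=a_2\min\{M,\delta\}^\sigma,\qquad M(\eta)=s,\quad N(\eta)=0
\]
on $[\eta,1]$. The value $M(1)$ is continuous in $s$, is $0$ for $s=0$, and is at least $\delta$ for $s=\delta$. Choose $s$ with $M(1)=\delta$. Then $M\le\delta$, so the truncation is inactive, and \eqref{cmp} bounds $N$ independently of $\eta$. As $\eta\to0$, the Arzel\`a--Ascoli theorem yields a nonnegative nondecreasing solution on $(0,1]$ with $M(1)=\delta$. Since $\int_0^1a_i=\infty$, necessarily $M(0^+)=N(0^+)=0$. The last assertion follows from the same compactness argument, applied to the integrated equations, together with uniqueness.
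\end{proof}

\section{Proofs of results for the $J_\alpha$ problem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{t31}]
\emph{Necessity.} Let $(f_i)$ be a solution satisfying \eqref{start}. By Lemma \ref{l41}, $p_i\le r_i$ for all $i$. Suppose (A) fails, so that $p_i=r_i$ for some $i$.

If $Z=\emptyset$, then every critical exponent exceeds $1$. Applying \eqref{strong} $m$ times gives
\[
0<\|f_i\|_{L^{p_i}(S_T)}\le C\|f_i\|_{L^{p_i}(S_T)}^\kappa.
\]
This is impossible, since the norm tends to zero with $T$. Hence $Z\ne\emptyset$.

Suppose $\Theta\ge1$, so that every $\theta_j$ is positive. Put $M_j=\|f_j\|_{L^1(S_T)}$ for $j\in Z$. For small $T$, Lemma \ref{l42} gives $0<M_j<1$ and $M_{j^+}<M_j^{\theta_j}$ for all $j\in Z$. Going once round the cycle we obtain $M_j<M_j^\Theta\le M_j$, a contradiction. Thus (B) holds.

\emph{Sufficiency of (A).} Let $f_i=\Psi(r_i,\{1,2,\dots\})$. By \eqref{norms}, Lemma \ref{l43}(i) and Remark \ref{r41}, suitable multiples of these functions form a solution.

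\emph{Sufficiency of (B).} Shift the indices so that $0\in Z$. Since $\Theta<1$, we can choose $m$-periodic numbers
\[
\omega_j\in(\theta_j,\Lambda(j,j^+)),\qquad j\in Z,
\]
whose product $\omega$ over a period is less than $1$. For $j\in Z$, $j\le0$, define $\mu_j\in(0,1)$ by $\mu_0=1/2$ and $\mu_{j^+}=\mu_j^{\omega_j}$. Then $\mu_{j-m}=\mu_j^{1/\omega}$, so
\begin{equation}\label{sum}
\sum_{j\in Z,\ j\le0}\mu_j^\varepsilon<\infty\quad\text{for every }\varepsilon>0.
\end{equation}
For $j\in Z$, $j<0$, choose successively, as $j$ decreases, finite sets $W_j$ of integers greater than $m$ such that
\begin{equation}\label{card}
\mu_j^{\omega_j-\Lambda(j,j^+)}\le\#W_j\le2\mu_j^{\omega_j-\Lambda(j,j^+)},
\end{equation}
and such that $\min W_j>\max W_{j^+}+m$ whenever $j^+<0$. This is possible because the left side of \eqref{card} exceeds $1$. Put
\[
\varphi_i=\mu_j^{\Lambda(j,i)}\,\Psi\big(r_i,W_j-(i-j)\big)\quad\text{for }j<i\le j^+.
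\]
This defines $\varphi_i$ for all $i\le0$. We claim that
\begin{equation}\label{chain}
\varphi_i\le C(J_{\alpha_{i-1}}\varphi_{i-1})^{\lambda_i}\quad\text{for }i\le0,
\end{equation}
with $C$ independent of $i$. If $i-1\notin Z$, this is Lemma \ref{l43}(i). Otherwise $i-1=j^+$ for some $j\in Z$. By \eqref{norms} and \eqref{card}, $\|\varphi_{j^+}\|_1\ge\mu_j^{\omega_j}=\mu_{j^+}$. Also $\varphi_{j^+}$ is carried by cylinders $Q_l$ with $l>\max W_{j^+}$. So \eqref{chain} follows from Lemma \ref{l43}(ii).

Now let $j<i\le j^+$. If $p_i<r_i$, then $\|\varphi_i\|_{p_i}\le C\mu_j^{\Lambda(j,i)}$ by \eqref{norms}. If $p_i=r_i$, then $i\ge j'$, and \eqref{card} and \eqref{theta} give
\[
\|\varphi_i\|_{p_i}^{p_i}=\mu_j^{r_i\Lambda(j,i)}\#W_j
\le\mu_j^{r_{j'}\Lambda(j,j')}\#W_j\le2\mu_j^{\omega_j-\theta_j}.
\]
By \eqref{sum}, the functions
\[
f_i=\sup\{\varphi_\nu:\nu\le0,\ \nu\equiv i\ (\mathrm{mod}\ m)\}
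\]
belong to $L^{p_i}(\R^n\times\R)$. By \eqref{chain} and Remark \ref{r41}, suitable multiples of them form a solution.
\end{proof}

\begin{rem}\label{r51}
In both cases the solution just constructed vanishes outside $\bigcup_{k\ge1}Q_k$ and satisfies \eqref{start}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t32}]
Fix $i$ and write $j=j(i)$. By \eqref{pbar},
\begin{equation}\label{run}
\bar p_\nu>p_\nu\ge1\quad\text{and}\quad
\frac1{\bar p_\nu}=\lambda_\nu\Big(\frac1{\bar p_{\nu-1}}-\frac{\alpha_{\nu-1}}d\Big)\qquad\text{for }j<\nu\le i.
\end{equation}
Every solution has $f_j\in L^{\bar p_j}(S_T)$. Repeated use of Lemma \ref{lA2} gives $f_i\in L^{\bar p_i}(S_T)$ if $j=i$ or $p_j>1$, and $f_i\in L^{\bar p_i,\infty}(S_T)$ otherwise. Interpolation with $L^{p_i}(S_T)$ proves the first assertion.

For the second assertion we first prove the following.

\medskip
\noindent\emph{Claim. Let $r\in[p_i,\infty)\setminus I_i$ and let $N$ be a positive integer. There is a solution $(g_\nu)$ vanishing outside $\bigcup_{k\ge N}Q_k$ such that $\|g_\nu\|_{p_\nu}\le1/N$ for all $\nu$ and $\|g_i\|_r\ge N$.}
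\medskip

Cut off the solution of Remark \ref{r51} at a small time. This gives a solution $(h_\nu)$ vanishing outside $\bigcup_{k\ge N}Q_k$, with $0<\|h_\nu\|_{p_\nu}\le1/(2N)$ for all $\nu$. For positive integers $L$ put
\[
h^L_\nu(x,t)=4^{Ld/\bar p_\nu}h_\nu(2^Lx,4^Lt).
\]
This is again a solution, because $d/\bar p_\nu\le\lambda_\nu(d/\bar p_{\nu-1}-\alpha_{\nu-1})$ by \eqref{pbar}. It vanishes outside $\bigcup_{k\ge N+L}Q_k$, and
\[
\|h^L_\nu\|_s=4^{Ld(1/\bar p_\nu-1/s)}\|h_\nu\|_s\quad\text{for }s\ge1.
\]
In particular $\|h^L_\nu\|_{p_\nu}\le1/(2N)$. If $r>\bar p_i$, the Claim follows on taking $L$ large.

There remains the case $r=\bar p_i$, in which $i-m<j<i$ and $\bar p_j=p_j=1$. Then $\|h^L_j\|_1=\|h_j\|_1>0$ for all $L$. Let $W=\{k_0+m,\dots,L\}$, where $N\le k_0\le L-m$, and put
\[
\psi_j=h^L_j,\qquad\psi_\nu=c_\nu\Psi\big(\bar p_\nu,W-(\nu-j)\big)\quad\text{for }j<\nu\le i.
\]
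By \eqref{run} and Lemma \ref{l43}, we can choose $c_\nu>0$, independent of $k_0$ and $L$, so that
\[
\psi_\nu\le(J_{\alpha_{\nu-1}}\psi_{\nu-1})^{\lambda_\nu}\quad\text{for }j<\nu\le i.
\]
Replacing $h^L_\nu$ by $\max\{h^L_\nu,\psi_\nu\}$ for these $\nu$, and periodically, therefore gives a solution. By \eqref{norms} and \eqref{run} we can fix $k_0$ so large that $\|\psi_\nu\|_{p_\nu}\le1/(2N)$ for all $L$. Finally, $\|\psi_i\|_r^r=c_i^r\,\#W\to\infty$ as $L\to\infty$. This proves the Claim.

Consider all triples $(i,r,U)$ in which $1\le i\le m$, the number $r\in[p_i,\infty)\setminus I_i$ is rational or equal to $\bar p_i$, and $U\subset\R^n\times(0,\infty)$ is an open ball with rational center and radius. List them in a sequence in which each triple occurs infinitely often. For the $l$-th triple, apply the Claim with $N\ge2^l$ so large that a translate of the resulting solution vanishes outside $U$. Let $(f_\nu)$ be the supremum of these translates. Then $\|f_\nu\|_{p_\nu}\le\sum_l2^{-l}$, so $(f_\nu)$ is a solution by Remark \ref{r41}, and $\|f_i\|_{L^r(U)}=\infty$ for every listed triple. H\"older's inequality extends this to the remaining $r$ and $U$.
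\end{proof}

\begin{proof}[Proof of Theorem \ref{t33}]
As in Torebek's construction for the scalar heat equation \cite{To}, we separate the mass from the profile and prescribe the mass at the final time. That construction uses the Ornstein--Uhlenbeck semigroup and a contraction. Here the operators are nonlocal in time and $\sigma$ may be less than $1$, so we use Lemma \ref{l44} and the Schauder--Tychonoff theorem instead.

Let $\kappa=\lambda\sigma$ and $c=\frac18\min\{1,1/\sigma\}$. Functions on $S_1$ are extended by zero. We will choose a constant $A\ge2$, and after it a small $\delta>0$. The set
\[
\mathcal K=\{F\in L^\infty(S_1):A^{-1}\chi_\Omega\le F\le AG_c\}
\]
is nonempty and convex, and it is compact and metrizable in the weak-$*$ topology. For $F\in\mathcal K$ put
\[
a_F(t)=t^{-d}\int_{\R^n}F(x,t)\,dx.
\]
Then $b^{-1}\le ta_F\le b$, where $b=b(n,c,A)$. If $F_k\to F$ in $\mathcal K$, then $F_k/G_c\to F/G_c$ weak-$*$, since these quotients are uniformly bounded. Consequently $ta_{F_k}\to ta_F$ weak-$*$.

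\medskip
\emph{Case 1: $q_*>1$.} Given $F\in\mathcal K$, define in $S_1$
\[
M(t)=\Big(\delta^{1-\kappa}+(\kappa-1)\int_t^1a_F\Big)^{-\frac1{\kappa-1}},\qquad
f=M^\kappa t^{-d}F,\qquad g=(J_\alpha f)^\sigma,
\]
and
\[
\mathcal TF=t^dM^{-\kappa}(J_\beta g)^\lambda.
\]
We have $M\le\delta$, and for fixed $A,\delta$,
\begin{equation}\label{Mlog}
M\asymp\ell^{-1/(\kappa-1)}\quad\text{uniformly for }F\in\mathcal K.
\end{equation}
Since $M'=M^\kappa a_F$ and $M(0^+)=0$, we have $M(t)=\iint_{S_t}f$. Thus Lemma \ref{l44} applies to $f$ as soon as $A\delta^{\kappa-1}\le\varepsilon_0$. Since $\sigma(d-\alpha)=d/q_*$ by \eqref{pq}, it gives
\[
C^{-1}M^\sigma t^{-d/q_*}\chi_\Omega\le g\le CM^\sigma t^{-d/q_*}G_{\sigma c}.
\]
It follows that
\[
C^{-1}M^\sigma t^{\beta-d/q_*}\chi_\Omega\le J_\beta g\le CM^\sigma t^{\beta-d/q_*}G_{\sigma c}.
\]
The upper bound uses the monotonicity of $M$, the inequality $d/q_*<d$, and Lemma \ref{lA3}. For the lower bound, integrate over $\Omega\cap\{t/4<\tau<t/2\}$ and use $M(t/4)\ge M(t)/2$. Since $\lambda(d/q_*-\beta)=d$ and $G_{\kappa c}\le G_c$, we obtain
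\[
C_1^{-1}\chi_\Omega\le\mathcal TF\le C_1G_c,
\]
where $C_1$ is independent of $A$ and $\delta$. Choose $A=\max\{2,C_1\}$, and then $\delta$ with $A\delta^{\kappa-1}\le\varepsilon_0$. Now $\mathcal T$ maps $\mathcal K$ into itself.

To prove continuity, let $F_k\to F$ in $\mathcal K$. Then $M_k\to M$ pointwise. For fixed $(x,t)\in S_1$, the functions
\[
(y,\tau)\mapsto\Phi_\alpha(x-y,t-\tau)M_k(\tau)^\kappa\tau^{-d}G_c(y,\tau)
\]
converge in $L^1(S_1)$ by dominated convergence, because $M_k^\kappa$ is at most a fixed multiple of $\ell^{-\gamma_1}$ and $\gamma_1>1$. Pairing them with $F_k/G_c$ shows that $J_\alpha f_k\to J_\alpha f$ pointwise. By dominated convergence again, $J_\beta g_k\to J_\beta g$ pointwise. Hence $\mathcal TF_k\to\mathcal TF$ pointwise and boundedly, and so weak-$*$.

The Schauder--Tychonoff theorem gives $F\in\mathcal K$ with $\mathcal TF=F$, that is, $f=(J_\beta g)^\lambda$ in $S_1$. The required bounds follow from \eqref{Mlog}, after decreasing $c$ if necessary.

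\medskip
\emph{Case 2: $q_*=1$.} Now $\lambda(d-\beta)=\sigma(d-\alpha)=d$, so $\lambda,\sigma>1$. Given $(F,H)\in\mathcal K\times\mathcal K$, let $M,N$ be the functions of Lemma \ref{l45} for $a_1=a_F$ and $a_2=a_H$. Put
\[
f=N^\lambda t^{-d}F,\qquad g=M^\sigma t^{-d}H,
\]
\[
\mathcal T(F,H)=\big(t^dN^{-\lambda}(J_\beta g)^\lambda,\ t^dM^{-\sigma}(J_\alpha f)^\sigma\big).
\]
Then $M(t)=\iint_{S_t}f$ and $N(t)=\iint_{S_t}g$. By the first relation in \eqref{MN},
\[
\frac{N^\lambda}M+\frac{M^\sigma}N\le C(A)\,\delta^{(\kappa-1)/(\lambda+1)}.
\]
So Lemma \ref{l44} applies to both $f$ and $g$ when $\delta$ is small in terms of $A$. Both components of $\mathcal T(F,H)$ then lie between $C_1^{-1}\chi_\Omega$ and $C_1G_c$, with $C_1$ independent of $A$ and $\delta$. Choosing $A=\max\{2,C_1\}$ and then $\delta$, we obtain a map of $\mathcal K\times\mathcal K$ into itself.

By \eqref{MN}, $N^\lambda\asymp\ell^{-\gamma_1}$ and $M^\sigma\asymp\ell^{-\gamma_2}$ uniformly on $\mathcal K\times\mathcal K$, and here $\gamma_1,\gamma_2>1$. The last assertion of Lemma \ref{l45} and the argument of Case 1 show that $\mathcal T$ is continuous. A fixed point gives the required $f$ and $g$.
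\end{proof}

\appendix
\section{Auxiliary lemmas}
We record the standard estimates for $J_\alpha$ used above. Functions on $S_T$ are extended by zero.

\begin{lem}\label{lA1}
If $1\le r\le s\le\infty$ and $1/r-1/s<\alpha/d$, then $J_\alpha$ maps $L^r(S_T)$ into $L^s(S_T)$. Its norm on $L^\infty(S_T)$ is at most $T^\alpha/\Gamma(\alpha+1)$.
\end{lem}

\begin{proof}
We have $\Phi_\alpha\in L^k(S_T)$ whenever $1\le k\le\infty$ and $1-1/k<\alpha/d$, and $\|\Phi_\alpha\|_{L^1(S_T)}=T^\alpha/\Gamma(\alpha+1)$. Apply Young's inequality.
\end{proof}

The next lemma is a refined form of the parabolic Hardy--Littlewood--Sobolev inequality (see \cite{GR}). The proof is Hedberg's \cite{He}, and the refinement is that of Adams \cite{Ad}.

\begin{lem}\label{lA2}
Let $1\le r<d/\alpha$, $1/s=1/r-\alpha/d$, and $h\ge0$. Put $B=\|h\|_1$ if $r=1$ and $B=\|h\|_{r,\infty}$ if $r>1$. Then
\begin{equation}\label{weak}
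\|J_\alpha h\|_{s,\infty}\le CB.
\end{equation}
If $r>1$, then also
\begin{equation}\label{strong}
\|J_\alpha h\|_s^s\le C\|h\|_r^r\|h\|_{r,\infty}^{s-r}\le C\|h\|_r^s.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho(x,t)=\max\{|x|,|t|^{1/2}\}$, and let $\mathcal M$ be the centered maximal operator for $\rho$-balls. We have $\Phi_\alpha\le C\rho^{2\alpha-2d}$. A $\rho$-ball $D$ of radius $R$ has measure $CR^{2d}$, and $\iint_Dh\le CB|D|^{1-1/r}$. Summing over dyadic shells inside and outside radius $R$ gives
\[
J_\alpha h\le C\big(R^{2\alpha}\mathcal Mh+R^{2\alpha-2d/r}B\big).
\]
Optimizing in $R$ yields $J_\alpha h\le C(\mathcal Mh)^{r/s}B^{1-r/s}$. It remains to recall that $\mathcal M$ is of weak type $(1,1)$ and is bounded on $L^r$ and on $L^{r,\infty}$ for $r>1$.
\end{proof}

\begin{lem}\label{lA3}
Let $0<c\le1/4$. For $0<\tau<t$,
\begin{equation}\label{gauss}
\int_{\R^n}\Phi_\alpha(x-y,t-\tau)G_c(y,\tau)\,dy\le C(t-\tau)^{\alpha-1}(\tau/t)^{n/2}G_c(x,t).
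\end{equation}
Consequently $J_\alpha(t^{-\gamma}G_c\chi_{\{t>0\}})\le Ct^{\alpha-\gamma}G_c$ for $t>0$ and $\gamma<d$. The constants depend only on $n,\alpha,c,\gamma$.
\end{lem}

\begin{proof}
The integral in \eqref{gauss} equals
\[
\frac{(t-\tau)^{\alpha-1}}{\Gamma(\alpha)}\Big(\frac\tau D\Big)^{n/2}e^{-c|x|^2/D},\qquad
D=\tau+4c(t-\tau)\in[4ct,t].
\]
For the second assertion, multiply \eqref{gauss} by $\tau^{-\gamma}$ and integrate, noting that $n/2-\gamma>-1$.
\end{proof}

\end{document}
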